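\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{frontmatter}

\title{Products of bounded sets in groups with topology and powers of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a subset of a paratopological group. We prove that $B$ is
(functionally) bounded if and only if every sequence of open sets meeting
$B$ has a convergent subsequence. It follows that arbitrary products of
bounded subsets of paratopological groups are bounded, which solves a problem
of Tkachenko. The same holds for $C$-compact subsets. Separate continuity of
multiplication is not enough: for every $n\geq1$ we construct a quasitopological
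group $G$ such that $G^n$ is pseudocompact and $G^{n+1}$ is not. The construction
also gives, in ZFC, a homogeneous space $X$ such that $X^n$ is countably compact
and $X^{n+1}$ is not pseudocompact. For $n=1$ this answers a question asked by
Comfort and van Mill in 1985.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Let $X$ be a topological space. A sequence $(U_n)_{n\in\omega}$ of subsets of
$X$ \textit{accumulates} to a point $x$ if every neighborhood of $x$ meets
$U_n$ for infinitely many $n$. It \textit{converges} to $x$ if every
neighborhood of $x$ meets $U_n$ for all but finitely many $n$. Such a limit need
not be unique. We compare three properties of a set $B\subset X$.
\begin{itemize}
\item[($B_1$)] Every continuous function $X\to\mathbb R$ is bounded on $B$
($B$ is \textit{bounded} in $X$).
\item[($B_2$)] Every sequence of open sets meeting $B$ accumulates to a point
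of $X$ ($B$ is \textit{feebly bounded} in $X$).
\item[($B_3$)] Every sequence of open sets meeting $B$ has a subsequence
converging to a point of $X$.
\end{itemize}
We always have $(B_3)\Rightarrow(B_2)\Rightarrow(B_1)$, and the last two
conditions coincide in Tychonoff spaces. A Tychonoff space is pseudocompact when
it is bounded in itself. For $B=X$, condition ($B_3$) is the sequential
pseudocompactness of \cite{AMPRT}. A set $B$ is \textit{$C$-compact} in $X$ if
$f(B)$ is compact for every continuous $f:X\to\mathbb R$.

A product of two pseudocompact spaces need not be pseudocompact, but a group
structure changes the situation. Comfort and Ross \cite{CR} proved that products
of pseudocompact topological groups are pseudocompact. Tkachenko \cite{T88}
extended this to bounded subsets of topological groups, and $C$-compact subsets
were treated in \cite{HST}.

A group with a topology is \textit{paratopological} if its multiplication is
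continuous. It is \textit{semitopological} if the multiplication is separately
continuous, and \textit{quasitopological} if, in addition, the inversion is
continuous. Tkachenko asked whether products of bounded subsets of
paratopological groups are bounded; see the survey \cite{T14}. The answer was
known to be positive for products of feebly compact paratopological groups
(Ravsky, see \cite{BR20}). S\'anchez and Tkachenko \cite{ST15} obtained it for
bounded subsets of groups that are totally $\omega$-narrow, or Lindel\"of, or
commutative and Hausdorff with countable Hausdorff number; they studied
$C$-compact subsets in \cite{ST16}. Recently Borsich and Chocano \cite{BC}
considered this question, and the corresponding one for algebraic products of
bounded sets, in Alexandroff paratopological groups.

Our main result is that ($B_1$), ($B_2$) and ($B_3$) are equivalent in every
paratopological group (Theorem~\ref{t:bounded}). This gives a positive answer to
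both questions with no restriction on the groups, for bounded and for
$C$-compact sets (Theorem~\ref{t:product} and Corollary~\ref{c:algebraic}). It
also leads to a relative form of Glicksberg's theorem (Theorem~\ref{t:extension}).

The method comes from Reznichenko \cite{R22}, who showed that a separately
continuous function on a product of two pseudocompact spaces extends, with
separate continuity, to the product of their Stone--\v Cech compactifications
exactly when it is quasi-continuous. The core of
\cite[Proposition~1]{R22} is a double limit argument carried out with open sets
in place of points. A failure of the conclusion is unfolded by induction into a
triangular pattern of open boxes, and accumulation points of the open sets
destroy the pattern. We apply this scheme to the relation
$Va\cap bW\neq\varnothing$ instead of a function. The use of open sets is
essential, because a bounded set may be closed and discrete.

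Sections~\ref{sec:fibered} and~\ref{sec:homog} show what happens without joint
continuity. Comfort and van Mill \cite{CvM} found two pseudocompact homogeneous
spaces whose product is not pseudocompact. Such pairs are now known among
quasitopological groups \cite{HT} and, in ZFC, among countably compact
homogeneous spaces \cite{R20}. Question~5.3 of \cite{CvM} asks for a single
pseudocompact homogeneous space whose square is not pseudocompact; it is recorded
as open in \cite{R24}. We give a countably compact example and an example that is
a quasitopological group, and we do the same for every finite power
(Corollaries~\ref{c:homog} and~\ref{c:group}).

No separation axioms are assumed in Sections~\ref{sec:conv} and~\ref{sec:prod}
unless stated. In Sections~\ref{sec:fibered} and~\ref{sec:homog} all spaces are
Tychonoff.

\section{Convergence of open sets in paratopological groups}
\label{sec:conv}

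In this section $G$ is a paratopological group and $\mathcal N$ is the family of
open neighborhoods of its identity. We need the following result of Banakh and
Ravsky.

\begin{proposition}[{\cite[Theorem~1 and Proposition~2]{BR17}}]
\label{p:BR}
For every non-empty $F\subset G$ and every $V\in\mathcal N$ there is a continuous
function $f:G\to[0,1]$ equal to $0$ on $F$ and to $1$ outside $\overline{VF}$.
\end{proposition}

For $V,W\in\mathcal N$ put
\[
R(V,W)=\{(a,b)\in G\times G\,:\,Va\cap bW\neq\varnothing\}.
\]
The relations $R(V,V)$ were used in \cite{BR17} to define the quasi-Roelcke
uniformity. Here it is important that $V$ and $W$ vary independently. If $va=bw$
and $v'b=cw'$, then $v'va=cw'w$. Hence
\begin{equation}
\label{e:comp}
(a,b)\in R(V,W),\ (b,c)\in R(V',W')\ \Longrightarrow\ (a,c)\in R(V'V,W'W).
\end{equation}

\begin{proposition}
\label{p:main}
Let $B$ be feebly bounded in $G$, let $(b_n)_{n\in\omega}$ be a sequence in $B$,
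and let $\mathcal V\subset\mathcal N$ be countable. Then there are an infinite
set $A\subset\omega$ and a point $x\in G$ such that $(U_nb_n)_{n\in A}$ converges
to $x$ for every choice of $U_n\in\mathcal V$. If $B$ is also $C$-compact, then
$x$ can be chosen in $B$.
\end{proposition}

\begin{proof}
We begin by excluding a triangular pattern.

\begin{lemma}
\label{l:pattern}
Let $V\in\mathcal N$, and let $a_n\in B$ and $W_n\in\mathcal N$ for
$n\in\omega$. Then $(a_i,a_j)\in R(V^2,W_j^2)$ for some $j<i$.
\end{lemma}

\begin{proof}
The open sets $O_n=Va_n\cap a_nW_n$ meet $B$, so they accumulate to a point $y$.
First choose $j$ with $Vy\cap O_j\neq\varnothing$. Then $(y,a_j)\in R(V,W_j)$.
Next choose $i>j$ with $yW_j\cap O_i\neq\varnothing$. Then $(a_i,y)\in R(V,W_j)$.
It remains to apply \eqref{e:comp}.
\end{proof}

\begin{lemma}
\label{l:fixed}
For every $V\in\mathcal N$ and every infinite $M\subset\omega$ there is an
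infinite $M'\subset M$ such that $(Vb_n)_{n\in M'}$ converges to a point of $B$.
\end{lemma}

\begin{proof}
Suppose not, and put $M_0=M$. Given an infinite $M_j\subset M$, take
$n_j\in M_j$ and put $a_j=b_{n_j}$. The sequence $(Vb_n)_{n\in M_j}$ does not
converge to $a_j$. So there are $W_j\in\mathcal N$ and an infinite
$M_{j+1}\subset M_j$ such that
\[
Vb_n\cap a_jW_j^2=\varnothing\quad\text{for all }n\in M_{j+1}.
\]
For $j<i$ we have $n_i\in M_{j+1}$, and therefore $(a_i,a_j)\notin R(V,W_j^2)$.
This contradicts Lemma~\ref{l:pattern} applied to any $V'\in\mathcal N$ with
$V'V'\subset V$.
\end{proof}

Choose $V_k\in\mathcal N$, $k\in\omega$, so that $V_{k+1}^2\subset V_k$ and every
member of $\mathcal V$ contains some $V_k^3$. Applying Lemma~\ref{l:fixed} to
$V_0,V_1,\dots$ and diagonalizing, we get an infinite $A\subset\omega$ such that
each of the sets
\[
F_k=\{z\in G\,:\,(V_kb_n)_{n\in A}\text{ converges to }z\}
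\]
contains a point $c_k\in B$. The sets $F_k$ are closed. If $z\in F_{k+1}$ and
$v\in V_{k+1}$, then the sets $vV_{k+1}b_n\subset V_kb_n$, $n\in A$, converge to
$vz$. Thus
\begin{equation}
\label{e:F}
F_{k+1}\subset V_{k+1}F_{k+1}\subset F_k.
\end{equation}

Put $F=\bigcap_kF_k$. The open sets $V_{k+1}c_{k+1}\subset F_k$ meet $B$, so they
have an accumulation point, and this point lies in $F$. Hence
$F\neq\varnothing$.

If $B$ is $C$-compact, then $F$ meets $B$. Indeed, by \eqref{e:F} and
Proposition~\ref{p:BR} there are continuous functions $f_k:G\to[0,1]$ equal to
$0$ on $F_{k+1}$ and to $1$ outside $F_k$. Let $f=\sum_k2^{-k}f_k$. Then
$f(c_m)\to0$, so the compact set $f(B)$ contains $0$, while $f^{-1}(0)\subset F$.

We now check that any $x\in F$ is as required. Let $U_n\in\mathcal V$ for
$n\in A$, and choose $k(n)$ with $V_{k(n)}^3\subset U_n$. If $(U_nb_n)_{n\in A}$
does not converge to $x$, then there are $W\in\mathcal N$ and an infinite
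$A'\subset A$ such that
\begin{equation}
\label{e:miss}
U_nb_n\cap xW^3=\varnothing\quad\text{for all }n\in A'.
\end{equation}
The open sets $O_n=V_{k(n)}b_n\cap b_nW$, $n\in A'$, meet $B$, so they accumulate
to a point $y$. Fix $n\in A'$ with $yW\cap O_n\neq\varnothing$ and put
$V=V_{k(n)}$. Then $(b_n,y)\in R(V,W)$. Since $x\in F_{k(n)}$, we have
$(b_m,x)\in R(V,W)$ for all but finitely many $m\in A$. Among these choose
$m\in A'$ with $Vy\cap O_m\neq\varnothing$. Then $(y,b_m)\in R(V,W)$. Two
applications of \eqref{e:comp} give $(b_n,x)\in R(V^3,W^3)$, contrary to
\eqref{e:miss}.
\end{proof}

\begin{theorem}
\label{t:bounded}
For a subset $B$ of a paratopological group $G$ the following are equivalent:
\begin{itemize}
\item[\textup{(1)}] $B$ is bounded in $G$;
\item[\textup{(2)}] $B$ is feebly bounded in $G$;
\item[\textup{(3)}] every sequence of open sets meeting $B$ has a subsequence
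converging to a point of $G$;
\item[\textup{(4)}] $B\times C$ is feebly bounded in $G\times Y$ whenever $C$ is
feebly bounded in a space $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Given open sets $O_n$ meeting $B$, choose $b_n\in O_n\cap B$ and
$U_n\in\mathcal N$ with $U_nb_n\subset O_n$.

$(1)\Rightarrow(2)$. Suppose that $(O_n)_n$ has no accumulation point. Then the
family $(\overline{O_n})_n$ is locally finite. By Proposition~\ref{p:BR} there
are continuous $f_n:G\to[0,1]$ with $f_n(b_n)=0$ and $f_n=1$ outside
$\overline{O_n}$. The function $\sum_nn(1-f_n)$ is continuous and unbounded on
$B$.

$(2)\Rightarrow(3)$. Apply Proposition~\ref{p:main} to
$\mathcal V=\{U_n:n\in\omega\}$.

$(3)\Rightarrow(4)$. It suffices to consider open boxes $O_n\times O_n'$ meeting
$B\times C$. Let $(O_n)_{n\in A}$ converge to $x$, and let $(O'_n)_{n\in A}$
accumulate to $y$. Then the boxes accumulate to $(x,y)$.

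$(4)\Rightarrow(2)$. Take a one-point space for $Y$.

$(2)\Rightarrow(1)$. If a continuous function $f$ is unbounded on $B$, then the
sets $\{z:|f(z)|>n\}$ meet $B$ and have no accumulation point.
\end{proof}

A set $B\subset X$ is \textit{$r$-pseudocompact} in $X$ if every sequence of open
subsets of $X$ meeting $B$ accumulates to a point of $B$.

\begin{theorem}
\label{t:Ccompact}
For a subset $B$ of a paratopological group $G$ the following are equivalent:
\begin{itemize}
\item[\textup{(1)}] $B$ is $C$-compact in $G$;
\item[\textup{(2)}] $B$ is $r$-pseudocompact in $G$;
\item[\textup{(3)}] every sequence of open sets meeting $B$ has a subsequence
converging to a point of $B$.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$. By Theorem~\ref{t:bounded}, $B$ is feebly bounded. Argue as
in the implication $(2)\Rightarrow(3)$ of that theorem, using the last assertion
of Proposition~\ref{p:main}.

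$(3)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(1)$. Let $f:G\to\mathbb R$ be continuous. The set $f(B)$ is
bounded. If $t\in\overline{f(B)}$, then the sets $\{z:|f(z)-t|<2^{-n}\}$ meet $B$
and so accumulate to some $x\in B$. Clearly $f(x)=t$. Thus $f(B)$ is closed.
\end{proof}

\section{Products of bounded sets}
\label{sec:prod}

\begin{theorem}
\label{t:product}
Let $B_i$ be a bounded (respectively, $C$-compact) subset of a paratopological
group $G_i$ for each $i\in I$. Then $B=\prod_{i\in I}B_i$ is bounded
(respectively, $C$-compact) in $G=\prod_{i\in I}G_i$.
\end{theorem}

\begin{proof}
Let $O_n$, $n\in\omega$, be open subsets of $G$ meeting $B$. We may assume that
they are basic open sets $O_n=\prod_iO_{n,i}$. There is a countable $J\subset I$
such that $O_{n,i}=G_i$ for all $n$ and all $i\notin J$. By
Theorem~\ref{t:bounded} and diagonalization, there is an infinite
$A\subset\omega$ such that $(O_{n,i})_{n\in A}$ converges to a point $x_i$ for
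each $i\in J$. For $i\notin J$ take any $x_i\in B_i$. Then $(O_n)_{n\in A}$
converges to $x=(x_i)_{i\in I}$, so $B$ is bounded.

If all $B_i$ are $C$-compact, Theorem~\ref{t:Ccompact} lets us take $x_i\in B_i$
for all $i$. Then $x\in B$, and the same theorem, applied to $G$, shows that $B$
is $C$-compact.
\end{proof}

Continuous maps preserve both properties. Applying this to the multiplication,
we obtain the next statement.

\begin{cor}
\label{c:algebraic}
If $B$ and $C$ are bounded (respectively, $C$-compact) in a paratopological
group, then so is the set $BC$.
\end{cor}

\begin{theorem}
\label{t:extension}
Let $B$ be bounded in a Tychonoff paratopological group $G$, and let $C$ be
bounded in a Tychonoff space $Y$. For every continuous
$\Phi:G\times Y\to\mathbb R$, the restriction of $\Phi$ to $B\times C$ extends
continuously to $\overline B^{\,\beta G}\times\overline C^{\,\beta Y}$.
\end{theorem}

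\begin{proof}
By Theorem~\ref{t:bounded}, $\Phi$ is bounded on $B\times C$. We claim that the
functions $\Phi(b,\cdot)$, $b\in B$, form a totally bounded set in the norm of
uniform convergence on $C$.

Otherwise there are $\varepsilon>0$, $b_n\in B$ and $y_{nm}\in C$ such that
$|\Phi(b_n,y_{nm})-\Phi(b_m,y_{nm})|>\varepsilon$ for $n<m$. Choose
$V_{nm}\in\mathcal N$ and open sets $O_{nm}\ni y_{nm}$ so that any two values of
$\Phi$ taken on the respective boxes
\[
V_{nm}b_n\times O_{nm}\quad\text{and}\quad V_{nm}b_m\times O_{nm}
\]
differ by more than $\varepsilon$. Apply Proposition~\ref{p:main} to the family
of all $V_{nm}$, and split the resulting set $A$ into consecutive pairs $n<m$.
Along these pairs both $V_{nm}b_n$ and $V_{nm}b_m$ converge to the same point
$x$, and $O_{nm}$ accumulates to some $y\in Y$. Every neighborhood of $(x,y)$
meets both boxes of some pair. This contradicts the continuity of $\Phi$ and
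proves the claim.

Fix $\delta>0$. Choose $a_1,\dots,a_r\in B$ such that the functions
$\Phi(a_i,\cdot)$ form a $\delta$-net in this set. For $y,y'\in C$ write
$y\approx y'$ if $|\Phi(a_i,y)-\Phi(a_i,y')|<\delta$ for all $i$. In this case
$|\Phi(b,y)-\Phi(b,y')|<3\delta$ for all $b\in B$. Choose $y_1,\dots,y_s\in C$
such that every $y\in C$ satisfies $y\approx y_j$ for some $j$. For $b,b'\in B$
write $b\approx b'$ if $|\Phi(b,y_j)-\Phi(b',y_j)|<\delta$ for all $j$. In this
case $|\Phi(b,y)-\Phi(b',y)|<7\delta$ for all $y\in C$. Consequently,
\[
b\approx b',\ y\approx y'\ \Longrightarrow\ |\Phi(b,y)-\Phi(b',y')|<10\delta.
\]
The functions $\Phi(a_i,\cdot)$ and $\Phi(\cdot,y_j)$ can be truncated without
changing them on $C$ and $B$, and then extended over $\beta Y$ and $\beta G$.
So $\Phi$ is uniformly continuous on $B\times C$ for the uniformity inherited
from $\beta G\times\beta Y$. Hence it extends to the closure.
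\end{proof}

\section{Spaces over the Cantor group}
\label{sec:fibered}

For a free ultrafilter $p$ on $\omega$, a point $x$ is the \textit{$p$-limit} of
a sequence $(x_k)_k$ if $\{k:x_k\in O\}\in p$ for every neighborhood $O$ of $x$.
A sequence has an accumulation point if and only if it has a $p$-limit for some
$p$. We say that a statement holds for \textit{$p$-most} $k$ if it holds on a
member of $p$. A space is \textit{$\omega$-bounded} if its countable subsets have
compact closures. In such a space all $p$-limits exist.

We call a space $Z$ \textit{admissible} if it is given as a disjoint union
$Z=D\cup S$, where
\begin{itemize}
\item $D$ is a countably infinite set of isolated points of $Z$;
\item $S$ is $\omega$-bounded, has at least two points, and contains a point
$s_0$ isolated in $Z$.
\end{itemize}
The following example is a variant of those of Frol\'\i k \cite{F}. It uses two
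facts about $\omega^*=\beta\omega\setminus\omega$. First, $\omega^*$ has
$2^{\mathfrak c}$ weak $P$-points, that is, points $q$ that are not in the closure
of any countable subset of $\omega^*\setminus\{q\}$ (Kunen \cite{K}). Second,
countable subsets of $\beta\omega$ are $C^*$-embedded (see \cite{vM}). Hence two
countable subsets of $\beta\omega$, neither of which meets the closure of the
other, have disjoint closures.

\begin{proposition}
\label{p:Z}
For every $n\geq1$ there is a zero-dimensional admissible space $Z$ such that
every sequence in $D^n$ has an accumulation point in $Z^n$, and $Z^{n+1}$ is not
pseudocompact.
\end{proposition}

\begin{proof}
The permutations of $\omega$ act on $\omega^*$ by homeomorphisms. Each orbit is
dense in $\omega^*$ and has at most $\mathfrak c$ points. So there are distinct
orbits $T_0,\dots,T_n$ consisting of weak $P$-points. Let $P_j$ be the union of
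the closures of all countable subsets of $T_j$. The sets $P_j$ are
$\omega$-bounded and, by the second fact, pairwise disjoint. Put
\[
Y_i=\omega\cup\bigcup_{j\neq i}P_j\subset\beta\omega,\qquad
Z=Y_0\oplus\dots\oplus Y_n\oplus\{s_0\}.
\]
Let $D$ be the union of the $n+1$ copies of $\omega$. Then $Z$ is admissible.

Let $t^1,\dots,t^n$ be sequences in $D$. Choose an infinite $A\subset\omega$ on
which each $t^l$ lies in one summand $Y_{i_l}$ and is constant or injective. After
removing an infinite part of $A$ and keeping $A$ infinite, each injective
$t^l|_A$ extends to a permutation of $\omega$. Take $j\leq n$ different from
$i_1,\dots,i_n$, and take $p\in T_j$ with $A\in p$. Each $t^l$ is either constant
on $A$ or has its $p$-limit in $T_j\subset Y_{i_l}$. So $(t^1,\dots,t^n)$ has a
$p$-limit in $Z^n$.

The set $Y_0\times\dots\times Y_n$ is clopen in $Z^{n+1}$. Its isolated points
$(k,\dots,k)$, $k\in\omega$, can accumulate only to points $(q,\dots,q)$ with
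$q\in\omega^*$. No such $q$ belongs to all $Y_i$. Thus $Z^{n+1}$ has an infinite
clopen discrete subset and is not pseudocompact.
\end{proof}

Fix an admissible space $Z$ and an enumeration $D=\{d_k:k\in\omega\}$ without
repetitions. Let $K=\{0,1\}^\omega$ be the Cantor group, written additively. For
$z\in K\setminus\{0\}$ put $\nu(z)=d_k$, where $k$ is the least index with
$z(k)=1$. The map $\nu$ takes $K\setminus\{0\}$ onto $D$, and its fibers are
clopen in $K$. Put
\[
Z_0=S,\qquad Z_z=S\cup\{\nu(z)\}\quad\text{for }z\neq0.
\]
For a set $\Lambda$ and a map $\lambda:\Lambda\to K$ define
\[
E(\lambda)=\{(z,y)\in K\times Z^\Lambda\,:\,
y(\alpha)\in Z_{z+\lambda(\alpha)}\text{ for all }\alpha\in\Lambda\}.
\]
The coordinate $z$ ties together the values in $D$ of all the other coordinates.
As a result, a sequence in $E(\lambda)$ is controlled by a single sequence in
$D$, however large $\Lambda$ is.

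\begin{proposition}
\label{p:E}
If every sequence in $D^n$ has an accumulation point in $Z^n$, then
$E(\lambda)^n$ is countably compact for every $\lambda$.
\end{proposition}

\begin{proof}
Let $(z^l_k,y^l_k)_k$, $l=1,\dots,n$, be sequences in $E(\lambda)$. Passing to a
subsequence, assume that $z^l_k\to z^l$ for each $l$. Put
$t^l_k=\nu(z^l_k+z^l)$ if $z_k^l\neq z^l$, and $t^l_k=d_0$ otherwise. Choose a
free ultrafilter $p$ such that all $n$ sequences $(t^l_k)_k$ have $p$-limits
in $Z$.

Fix $l$ and omit it from the notation. It suffices to show that, for each
$\alpha\in\Lambda$, the sequence $(y_k(\alpha))_k$ has a $p$-limit in
$Z_{z+\lambda(\alpha)}$. If $y_k(\alpha)\in S$ for $p$-most $k$, the limit exists
in $S$. Otherwise, for $p$-most $k$,
\[
z_k\neq\lambda(\alpha)\quad\text{and}\quad y_k(\alpha)=\nu(z_k+\lambda(\alpha)).
\]
If $\lambda(\alpha)\neq z$, then $\nu(z_k+\lambda(\alpha))=\nu(z+\lambda(\alpha))$
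for large $k$, and this point is the limit. If $\lambda(\alpha)=z$, then
$y_k(\alpha)=t_k$ for $p$-most $k$, so the $p$-limit exists in $Z$. Since
$z_k+z\to0$, each point of $D$ occurs only finitely often among these values.
Hence the limit lies in $S=Z_0$.
\end{proof}

\section{Homogeneous spaces and quasitopological groups}
\label{sec:homog}

We keep the notation of Section~\ref{sec:fibered} and construct two subspaces of
spaces $E(\lambda)$. The first is made homogeneous by permuting coordinates, an
idea used by Uspenskij \cite{U} and by Comfort and van Mill \cite{CvM}.

Let $\Lambda=K\times S\times\omega_1$, $\lambda(a,s,\xi)=a$ and
$y^0(a,s,\xi)=s$. Put
\[
X=\{(z,y)\in E(\lambda)\,:\,y(\alpha)=y^0(\alpha)
\text{ for all but countably many }\alpha\}.
\]

\begin{proposition}
\label{p:X}
The space $X$ is homogeneous and maps continuously onto $Z$. If $E(\lambda)^n$
is countably compact, then so is $X^n$.
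\end{proposition}

\begin{proof}
Every map $(z,y)\mapsto y(\alpha)$ takes $X$ onto $Z$. The closure in
$E(\lambda)$ of a countable subset of $X$ lies in $X$, which gives the last
assertion. To prove homogeneity, we move an arbitrary $(z,y)\in X$ to $(0,y^0)$
by three homeomorphisms of $X$.

The set $\Gamma=\{\alpha:y(\alpha)\in D\}$ is countable. For $\alpha\in\Gamma$,
let $\sigma_\alpha$ be the homeomorphism of $Z$ that interchanges the isolated
points $y(\alpha)$ and $s_0$ and fixes all other points. The set
\[
Q_\alpha=\{w\in K\,:\,y(\alpha)\in Z_{w+\lambda(\alpha)}\}
\]
is clopen and contains $z$, and $\sigma_\alpha$ preserves $Z_{w+\lambda(\alpha)}$
for $w\in Q_\alpha$. Define $\theta(w,u)=(w,u')$, where
$u'(\alpha)=\sigma_\alpha(u(\alpha))$ if $\alpha\in\Gamma$ and $w\in Q_\alpha$,
and $u'(\alpha)=u(\alpha)$ otherwise. Then $\theta$ is a continuous involution of
$X$, and $\theta(z,y)=(z,y')$ with $y'\in S^\Lambda$.

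Next choose countable sets $K'\subset K$, $S'\subset S$ and an ordinal
$\delta<\omega_1$ such that $y'=y^0$ outside $K'\times S'\times\delta$ and
$y'(K'\times S'\times\delta)\subset S'$. For $a\in K'$ put
$\Delta_a=\{a\}\times S'\times(\delta+\omega)$. Both $y'$ and $y^0$ map the
countable set $\Delta_a$ into $S'$ and take each value in $S'$ infinitely often
there. Hence there is a permutation $\pi$ of $\Lambda$ that preserves each
$\Delta_a$, fixes all other points, and satisfies $y'\circ\pi=y^0$. It moves only
countably many points, and $\lambda\circ\pi=\lambda$. So
$(w,u)\mapsto(w,u\circ\pi)$ is a homeomorphism of $X$ sending $(z,y')$ to
$(z,y^0)$.

Finally, put $u^z(a,s,\xi)=u(a+z,s,\xi)$. The map $(w,u)\mapsto(w+z,u^z)$ is a
homeomorphism of $X$ sending $(z,y^0)$ to $(0,y^0)$.
\end{proof}

The second construction modifies that of Korovin \cite{Ko}, who took the orbit of
a suitable function in a full power $Z^G$. If such an orbit is pseudocompact, then
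so are all its powers. We place the orbit in a space $E(h)$ instead.

Let $\kappa$ be a cardinal with $\kappa=\kappa^\omega\geq|Z|$. Let $H$ be a
Boolean group of cardinality $\kappa$, let $G=K\times H$, and let $h:G\to K$ be
the projection. There is a map $f:G\to Z$ with the following properties:
\begin{itemize}
\item[(i)] $f(g)\in Z_{h(g)}$ for all $g\in G$;
\item[(ii)] for every countable $C\subset G$ and every $(z,y)\in E(h|_C)$ there
is $g\in G$ such that $h(g)=z$ and $f(g+a)=y(a)$ for all $a\in C$.
\end{itemize}
Indeed, list all triples from (ii) as $(C_\alpha,z_\alpha,y_\alpha)$,
$\alpha<\kappa$. By recursion choose
\[
g_\alpha\in h^{-1}(z_\alpha)\setminus
\bigcup_{\gamma<\alpha}(g_\gamma+C_\gamma+C_\alpha).
\]
This is possible because the fiber has cardinality $\kappa$ and the union is
smaller. The sets $g_\alpha+C_\alpha$ are pairwise disjoint. Put
$f(g_\alpha+a)=y_\alpha(a)$ for $a\in C_\alpha$, and $f=s_0$ at all remaining
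points.

By (i), the formula
\[
j(g)=\bigl(h(g),(f(g+a))_{a\in G}\bigr)
\]
defines a map $j:G\to E(h)$. It is injective. For if $g\neq g'$, then (ii) with
$C=\{g,g'\}$ and two distinct values in $S$ gives $a\in G$ with
$f(g+a)\neq f(g'+a)$. Give $G$ the topology that makes $j$ an embedding.

\begin{proposition}
\label{p:G}
The group $G$ is quasitopological and maps continuously onto $Z$. If $E(h)^n$ is
countably compact, then $G^n$ is pseudocompact.
\end{proposition}

\begin{proof}
The topology of $G$ is generated by the homomorphism $h$ and the translates of
$f$, so it is translation invariant. The inversion is the identity map. The map
$f$ is continuous, and it is onto by (ii).

Let $O^1_k\times\dots\times O^n_k$, $k\in\omega$, be non-empty basic open subsets
of $G^n$. We must find a point to which they accumulate. There is a countable
$C\subset G$ such that membership of a point $u$ in any $O^l_k$ depends only on
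$h(u)$ and the values $f(u+a)$, $a\in C$. Pick $g^l_k\in O^l_k$. For some free
ultrafilter $p$, each sequence $(j(g^l_k))_k$ has a $p$-limit $(z^l,y^l)$ in
$E(h)$. By (ii) there are $g^l\in G$ with $h(g^l)=z^l$ and $f(g^l+a)=y^l(a)$ for
$a\in C$. It suffices to show that every neighborhood of $g^l$ meets $O^l_k$ for
$p$-most $k$.

Fix $l$ and omit it from the notation. Consider a basic neighborhood
\[
W=\{u\in G\,:\,h(u)\in N,\ f(u+a)\in N_a\text{ for }a\in F\}
\]
of $g$, where $F\subset G$ is finite and $N\subset K$, $N_a\subset Z$ are open.
For $p$-most $k$ we have
\begin{itemize}
\item[(a)] $h(g_k)\in N$, and $f(g_k+a)\in N_a$ for $a\in F\cap C$;
\item[(b)] $f(g+a)\in Z_{h(g_k)+h(a)}$ for $a\in F\setminus C$.
\end{itemize}
Condition (a) follows from the choice of $g$. Condition (b) is trivial if
$f(g+a)\in S$. Otherwise $z+h(a)\neq0$ and $f(g+a)=\nu(z+h(a))$, and (b) holds
because $\nu$ is locally constant and $z$ is the $p$-limit of $(h(g_k))_k$.

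For such $k$, properties (i), (ii) and (b) give $u\in G$ with $h(u)=h(g_k)$ and
\[
f(u+a)=f(g_k+a)\ \ (a\in C),\qquad f(u+a)=f(g+a)\ \ (a\in F\setminus C).
\]
Then $u\in O_k$ by the choice of $C$, and $u\in W$ by (a).
\end{proof}

\begin{theorem}
\label{t:powers}
Let $Z$ be an admissible space, and let $X$ and $G$ be the homogeneous space and
the quasitopological group constructed from it. For every $n\geq1$ the following
are equivalent:
\begin{itemize}
\item[\textup{(1)}] every sequence in $D^n$ has an accumulation point in $Z^n$;
\item[\textup{(2)}] $X^n$ is countably compact;
\item[\textup{(3)}] $X^n$ is pseudocompact;
\item[\textup{(4)}] $G^n$ is pseudocompact;
\item[\textup{(5)}] $Z^n$ is pseudocompact.
\end{itemize}
\end{theorem}

\begin{proof}
Propositions~\ref{p:E}, \ref{p:X} and~\ref{p:G} give $(1)\Rightarrow(2)$ and
$(1)\Rightarrow(4)$. The implication $(2)\Rightarrow(3)$ is immediate. Each of
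(3) and (4) implies (5), since $X$ and $G$ map continuously onto $Z$. Finally,
$(5)\Rightarrow(1)$ holds because the points of $D^n$ are isolated in $Z^n$.
\end{proof}

If $Z$ is zero-dimensional, then so are $X$ and $G$. Combining
Theorem~\ref{t:powers} with Proposition~\ref{p:Z}, we obtain the announced
examples.

\begin{cor}
\label{c:homog}
For every $n\geq1$ there is a zero-dimensional homogeneous space $X$ such that
$X^n$ is countably compact and $X^{n+1}$ is not pseudocompact.
\end{cor}

\begin{cor}
\label{c:group}
For every $n\geq1$ there is a zero-dimensional Boolean quasitopological group $G$
such that $G^n$ is pseudocompact and $G^{n+1}$ is not.
\end{cor}

In particular, Theorem~\ref{t:product} fails for quasitopological groups, even
for the square of the whole group. The multiplication in the groups of
Corollary~\ref{c:group} is not even quasi-continuous. Indeed, a pseudocompact
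semitopological group with quasi-continuous multiplication is a topological group
\cite[Theorem~7]{R22}, so all its powers are pseudocompact \cite{CR}. Nor can one
space serve in both corollaries, since countably compact semitopological groups
are topological \cite{R94}.

\end{document}
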